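\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\be}{\mathbf e}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\fR}{\mathfrak R}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[A short route from the binormal flow to Riemann's function]{A short route from the binormal flow\\ to Riemann's non-differentiable function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banica and Vega proved that Riemann's non-differentiable function and some of its variants describe the limiting motion of a corner of a polygonal vortex filament under the binormal flow. We give a short proof of their theorem, including the construction of the solutions and the multifractal analysis of the limit. The trajectory is found by comparing the curve itself with a solution of the linear Schr\"odinger equation, which requires only two bounds on the tangent vector at fixed time. The argument gives a rate of convergence, treats all torsions at once, and corrects the orientation of the limit curve.
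\end{abstract}

\maketitle

\section{Introduction}
This article contains a new proof of the main theorem of Banica and Vega in \cite{BV22}, which exhibits Riemann's function as a limit of trajectories of the binormal flow. We begin by describing the two objects.

\subsection{Riemann's function and its spectrum of singularities}
The series $\sum_{j\geq1}j^{-2}\sin(j^2t)$ is attributed to Riemann as a candidate for a continuous function with no derivative. By the work of Hardy \cite{Har} and Gerver \cite{Ge}, it is differentiable exactly at the points $\pi p/q$ with $p,q$ odd. We deal with the complex variants
\begin{equation}\label{Riemann}
\fR_\omega(t)=\sum_{j\in\Z}\frac{e^{it\xi_j^2}-1}{i\xi_j^2},\qquad \xi_j=2\pi j-\omega,\qquad\omega\in\R,
\end{equation}
where a term with $\xi_j=0$ stands for $t$. Riemann's case is $\omega=0$.

The H\"older exponent $h_f(t_0)$ of a function $f$ is the supremum of those $\alpha$ for which $f$ agrees with a polynomial up to $O(|t-t_0|^\alpha)$ near $t_0$. The spectrum of singularities $d_f(\beta)$ is the Hausdorff dimension of the set $\{h_f=\beta\}$, and $f$ is called multifractal if $h_f$ takes several finite values. Jaffard \cite{Ja} showed that Riemann's function satisfies
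\begin{equation}\label{spectrum}
d_f(\beta)=4\beta-2,\qquad \tfrac12\leq\beta\leq\tfrac34.
\end{equation}
He also showed that in this range it obeys the multifractal formalism, proposed by Frisch and Parisi \cite{FP} for turbulent flows:
\begin{equation}\label{FP}
d_f(\beta)=\inf_{p>0}\,(\beta p-\eta_f(p)+1),\qquad \eta_f(p)=\sup\{s:\ f\in B^{s/p}_{p,\infty}\ \text{locally}\}.
\end{equation}

\subsection{The binormal flow and its self-similar corners}
The binormal flow moves an arclength parametrized curve $\chi(t,\cdot)$ in $\R^3$ according to
\begin{equation}\label{BF}
\chi_t=\chi_x\wedge\chi_{xx}.
\end{equation}
It is the classical model for a vortex filament. We write $T=\chi_x$ for the tangent vector. By a weak solution we mean a continuous $\chi$ such that the right-hand side of \eqref{BF} is locally integrable and the equation holds in the sense of distributions. Hasimoto \cite{Ha} found that solutions of \eqref{BF} can be built from solutions of
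\begin{equation}\label{NLS}
iu_t+u_{xx}+\tfrac12|u|^2u=0.
\end{equation}

The self-similar solutions of \eqref{BF} have a corner at $t=0$. We need a single fact about them, due to Guti\'errez, Rivas and Vega \cite[Theorem 1]{GRV}: \emph{the unit tangent $T_c(y)$ of a curve with curvature $c>0$ and torsion $y/2$ satisfies}
\begin{equation}\label{GRV}
\lim_{y\to+\infty}T_c(y)\cdot T_c(0)=e^{-\pi c^2/2}.
\end{equation}
Accordingly, we attach to a corner of angle $\theta\in(0,\pi]$ the amplitude $c\geq0$ defined by
\begin{equation}\label{angle}
e^{-\pi c^2/2}=\sin\tfrac\theta2.
\end{equation}
Note that $c\sim(\pi-\theta)/(2\sqrt\pi)$ as $\theta\to\pi$.

\subsection{Earlier work on polygonal filaments}
De la Hoz and Vega \cite{DHV} observed numerically that a corner of a regular polygon with many sides traces a copy of $\fR_0$. Helical polygons were considered in \cite{DHKV}. Banica and Vega constructed in \cite{BV20} the evolution of non-closed polygonal lines, and then proved in \cite{BV22} the convergence to $\fR_\omega$. To our knowledge theirs is the only proof so far; see the accounts in \cite{BV24,DMV}.

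Their proof takes from \cite{BV20} the construction of the solutions and the behavior of the frame as $t\to0$. It has four further steps: a refined fixed point argument for \eqref{NLS}, repeated integrations by parts in time for the normal vectors, the identification of the limiting normal vectors from the asymptotics in \cite{GRV}, and an extension of Jaffard's theorem through $L^p$ bounds for exponential sums. More recent results on the solutions are in \cite{BLTV}, and more recent results on the regularity of functions like \eqref{Riemann} are in \cite{Pa,BrVi,BENV}.

\subsection{The theorem and the method}
The torsion of a polygonal line along an edge is the oriented angle between the binormals of the two corners at its ends.

\begin{theorem}\label{th}
Let $\nu\in(0,1]$, $\Gamma>0$, $\omega\in\R$, and let $\theta_n\in(0,\pi)$ satisfy $n(\pi-\theta_n)\to\Gamma$. There is $t_*>0$, independent of $n$, for which the following holds.

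\emph{(i)} For each $n\geq1$ there is a weak solution $\chi_n$ of \eqref{BF} on $(-t_*,t_*)$, smooth for $t\neq0$, such that $\chi_n(0)$ is the polygonal line with corners at the integers $|k|\leq n^\nu$, angles $\theta_n$ and torsion $\omega$, normalized by
\begin{equation}\label{tang}
\chi_n(0,0)=0,\qquad \partial_x\chi_n(0,0^\pm)=(\sin\tfrac{\theta_n}2,\pm\cos\tfrac{\theta_n}2,0).
\end{equation}

\emph{(ii)} Set $\tilde\fR=i\Gamma\,\overline{\fR_\omega}$. With $C$ independent of $n$,
$$\sup_{0<t<t_*}\big|n\chi_n(t,0)-(0,\Re\tilde\fR(t),\Im\tilde\fR(t))\big|\leq C\big(|n(\pi-\theta_n)-\Gamma|+n^{-\nu/16}\log2n\big)\overset{n\to\infty}{\longrightarrow}0.$$

\emph{(iii)} If $\omega\in\pi\mathbb Q$, then $\tilde\fR$ is multifractal and satisfies \eqref{spectrum} and \eqref{FP}.
\end{theorem}

\begin{remark}
The limit is printed in \cite{BV22} as $-\Gamma\fR_\omega$, which is the image of $\tilde\fR$ under a fixed reflection of the plane. Applying the rotation $(x_1,x_2,x_3)\mapsto(-x_1,-x_3,-x_2)$ to our solutions gives exactly the printed limit, but it also rotates the vectors in \eqref{tang}. With the normalization \eqref{tang}, the formula has to be corrected as above. As a check, take $\omega=0$. The term $j=0$ gives the mean velocity $(0,0,\Gamma)$, which points along the binormal, as it does for a circle. The printed formula would give $(0,-\Gamma,0)$, which lies in the plane of the polygon.
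\end{remark}

The main simplification is in part (ii), where we use neither the normal vectors nor the time evolution of the frame. At each time, $T$ oscillates by $O(n^{-1}\log 2n)$ on bounded intervals, and the local mean of $|T_x|$ is $O((nt)^{-1/2})$. It follows that near the origin \eqref{BF} is the linear Schr\"odinger equation, up to an error $o(1/n)$. Riemann's function, with its constant, is then read off from the initial polygon.

For part (i) we start the flow at a time $t_0>0$ from a smooth approximation of the polygon, and let $t_0\to0$. The logarithmically divergent phases of \cite{BV20,BV22} then need not be followed in time. Only the moduli of the coefficients of $u$ have to be bounded, and this takes one integration by parts. A single estimate for the frame equation in $x$ gives both the approximation and the oscillation bound.

In part (iii), a M\"obius map removes the congruence conditions on denominators, so that the classical dimension theorems apply. The function $\eta_f$ is determined from the $L^2$, $L^4$ and $L^\infty$ norms of dyadic blocks.

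Several ingredients come from earlier work. The ansatz for $u$ is that of Kita \cite{Ki} and \cite{BV20}. The integration by parts on nonresonant terms, and the comparison of each corner with a self-similar profile, also come from \cite{BV20}. Data at a positive time were used in \cite{BLTV}, and the link with the linear equation is the heuristic of \cite{DHV}. Our estimates of H\"older exponents follow Jaffard \cite{Ja}, in the complex-analytic form given by Broucke and Vindas \cite{BrVi}. The M\"obius map plays the role of Jaffard's division by $2$, and of the mass transference argument in \cite{BENV}. The only results we quote, beyond textbook facts, are \eqref{GRV} and the classical theorems on Diophantine approximation stated in \S\ref{sectmf}.

Parts (i) and (ii) are proved in \S\ref{sectex} and \S\ref{secttraj}. The two facts about the frame equation that are needed in \S\ref{sectex} are established in \S\ref{sectframe} and \S\ref{sectapprox}. Part (iii) is proved in \S\ref{sectmf}.

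\section{Proof of the first part of Theorem \ref{th}}\label{sectex}
We identify $\R^3$ with $\R\times\C$ and put $\be=(1,0)$. Define antisymmetric matrices $\Omega_u$, $u\in\C$, and $E$, and rotations $R_\phi$ about $\be$, by
$$\Omega_u(a,z)=(-\Re(\bar uz),au),\qquad E(a,z)=\be\wedge(a,z)=(0,iz),\qquad R_\phi=e^{\phi E}.$$
They satisfy
\begin{equation}\label{alg}
R_\phi\Omega_uR_{-\phi}=\Omega_{e^{i\phi}u},\qquad [E,\Omega_u]=\Omega_{iu},\qquad[\Omega_v,\Omega_u]=\Im(\bar vu)E.
\end{equation}
The rotation $e^{\Omega_\kappa}$ has axis $(0,i\kappa)$ and turns $\be$ towards $(0,\kappa)$ by the angle $|\kappa|$. Hence an arclength parametrized polygonal line $\chi_0$, with angles $\theta_k\in(0,\pi]$ at the integers, can be written as
\begin{equation}\label{polygon}
\chi_0'=G_k\be\ \text{ on }(k,k+1),\qquad G_k=G_{k-1}e^{\Omega_{\kappa_k}}\in SO(3),\qquad|\kappa_k|=\pi-\theta_k.
\end{equation}
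The binormals at the corners $k$ and $k+1$ point along $G_k(0,i\kappa_k)$ and $G_k(0,i\kappa_{k+1})$. So the polygon of Theorem \ref{th} is given, with $\epsilon_n=\pi-\theta_n$, by
\begin{equation}\label{data}
\kappa_k=\epsilon_ne^{ik\omega}\ \text{ if }|k|\leq n^\nu,\qquad\kappa_k=0\ \text{ otherwise},\qquad G_0=e^{\Omega_{\epsilon_n}/2}.
\end{equation}
We denote by $c_k$ the amplitude attached to $\theta_k$ by \eqref{angle}.

\begin{prop}\label{propex}
For every $K\geq1$ there are $t_*\in(0,1]$ and $C$ with the following property. Let $n\geq1$, and let $\chi_0$ be a polygonal line \eqref{polygon} with $c_k\leq K/n$ for $|k|\leq n$ and $c_k=0$ for $|k|>n$. Then \eqref{BF} has a smooth arclength parametrized solution on $(0,t_*)\times\R$ such that, for all $t,x$ and all intervals $I$ of length one,
\begin{gather}
|\chi(t,x)-\chi_0(x)|\leq C\sqrt t,\qquad|T_x(t,x)|\leq\frac C{\sqrt t},\label{b1}\\
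\int_I|T_x(t,x)|\,dx\leq\frac C{\sqrt{nt}},\qquad |T(t,x)-T(t,0)|\leq C\,\frac{|x|+\log2n}n.\label{b2}
\end{gather}
\end{prop}

This implies part (i). Indeed, the polygons \eqref{data} satisfy the hypothesis with one value of $K$, since $n\epsilon_n$ is bounded and $\theta_n\to\pi$. For $t<0$ we set $\chi(t,x)=\check\chi(-t,-x)$, where $\check\chi$ is the solution given by the proposition for the polygon $\chi_0(-x)$. By \eqref{b1}, $\chi$ is continuous across $t=0$ and $|\chi_x\wedge\chi_{xx}|\leq C|t|^{-1/2}$. Thus it is a weak solution on $(-t_*,t_*)$.

To prove the proposition we look for solutions of \eqref{NLS} of the form
\begin{equation}\label{ansatz}
u=\sum_{k\in\Z}A_k\frac{e^{i(x-k)^2/4t}}{\sqrt t},
\end{equation}
with $A_k=A_k(t)$. Each $t^{-1/2}e^{i(x-k)^2/4t}$ solves the linear equation, and $(y-p)^2-(y-p-q)^2+(y-q)^2=y^2-2pq$. So it suffices to solve
\begin{equation}\label{system}
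A_k'=\frac i{2t}\sum_{p,q\in\Z}e^{-ipq/2t}A_{k+p}\overline{A_{k+p+q}}A_{k+q}.
\end{equation}
We use the weight
$$w_k=\frac1n\,\frac{e^{-|k|/n}}{(1+|k|/n)^2}.$$
We have $\sum_k\frac1n(1+|k|/n)^{-2}\leq3$, and one of $|j|$, $|k-j|$ is always at least $|k|/2$. Therefore
\begin{equation}\label{weight}
w_k\leq\frac1n,\qquad\sum_kw_k\leq3,\qquad(w*w)_k\leq24w_k.
\end{equation}

\begin{lemma}\label{lemNLS}
For every $B>0$ there is $t_*\in(0,1]$, depending only on $B$, with the following property. If $0<t_0<t_*$ and $|A_k(t_0)|\leq Bw_k$ for all $k$, then \eqref{system} has a solution on $[t_0,t_*]$ with these data, and $|A_k(t)|\leq2Bw_k$.
\end{lemma}

\begin{proof}
By \eqref{weight}, Picard iteration in the norm $\sup_{t,k}|A_k(t)|/w_k$ gives a local solution. The quantity $\sup_k|A_k(t)|/w_k$ is continuous in $t$, and the solution extends as long as it is bounded. Suppose that it is at most $2B$ on $[t_0,t]$. Then $s|A_k'(s)|\leq C_Bw_k$ on this interval.

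Put $Q_{p,q}=A_{k+p}\overline{A_{k+p+q}}A_{k+q}\overline{A_k}$. This is real when $pq=0$, so
$$\frac d{ds}|A_k|^2=-\frac1s\,\Im\sum_{pq\neq0}e^{-ipq/2s}Q_{p,q}=-\Im\sum_{pq\neq0}\frac{2sQ_{p,q}}{ipq}\,\frac d{ds}e^{-ipq/2s}.$$
Both $Q_{p,q}$ and $(sQ_{p,q})'$ are bounded by $C_Bw_{k+p}w_{k+p+q}w_{k+q}w_k$. Integrating by parts and using \eqref{weight}, we get $|A_k(t)|^2\leq(B^2+C_Bt)w_k^2$. If $C_Bt_*\leq B^2$, this improves the assumed bound, and the lemma follows by continuity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propex}]
Take $B=4eK$, so that $c_k\leq Bw_k$, and let $t_*$ be given by Lemma \ref{lemNLS}. For small $t_0>0$, Proposition \ref{propapprox} below provides coefficients $A_k(t_0)$ of modulus $c_k$, and a solution $F(t_0,\cdot):\R\to SO(3)$ of $F_x=F\Omega_u$, such that
\begin{equation}\label{initial}
F(t_0,x)\be\longrightarrow\chi_0'(x)\quad\text{as }t_0\to0,\text{ for every }x\notin\Z.
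\end{equation}
Lemma \ref{lemNLS} gives a solution $u$ of \eqref{NLS} on $[t_0,t_*]$. Differentiating \eqref{system} repeatedly shows that each derivative of $A_k$ decays faster than any power of $|k|$. Thus $u$ is smooth, and for fixed $n$ its derivatives are bounded, independently of $t_0$, on compact subsets of $\{t>0\}$.

We now apply Hasimoto's construction, in the parallel frame form of \cite{Ko}. By \eqref{alg}, equation \eqref{NLS} is the compatibility condition of the system
$$F_x=F\Omega_u,\qquad F_t=F\big(\Omega_{iu_x}-\tfrac12|u|^2E\big).$$
So $F$ extends to $[t_0,t_*]\times\R$, with values in $SO(3)$. The vector $T=F\be$ satisfies $T_x=F(0,u)$, $T\wedge T_x=F(0,iu)$ and $T_t=F(0,iu_x)=(T\wedge T_x)_x$. Hence there is a solution $\chi^{t_0}$ of \eqref{BF} with tangent $T$ and with $\chi^{t_0}(t_0,0)=\chi_0(0)$.

Next we check the bounds for $\chi^{t_0}$. By \eqref{weight}, $|\chi^{t_0}_t|=|T_x|=|u|\leq6B/\sqrt t$. The function $e^{-ix^2/4t}u$ is a Fourier series in $x$ of period $4\pi t$, and $I$ is covered by whole periods of total length at most $1+4\pi t$. So Parseval's identity gives
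$$\int_I|u|^2dx\leq\frac{1+4\pi t}t\sum_k|A_k|^2\leq\frac C{nt},$$
which implies the first bound in \eqref{b2}. Since $R_\phi\be=\be$ and $t\leq1$, Lemma \ref{lemframe} below gives
$$|T(t,x)-T(t,0)|\leq C\sum_k\frac{w_k}{1+\dist(k,[0,x])}\leq C\,\frac{|x|+\log2n}n.$$
Here we used $w_k\leq1/n$ when the distance is at most $n$, and $\sum w_k\leq3$ for the other terms.

Finally, let $t_0\to0$ with $n$ fixed. By \eqref{initial} and dominated convergence, $\chi^{t_0}(t_0,\cdot)\to\chi_0$ locally uniformly. Moreover $|\chi^{t_0}(t,x)-\chi^{t_0}(t_0,x)|\leq C\sqrt t$. As $F$ is orthogonal, the derivatives of $\chi^{t_0}$ inherit the local bounds of those of $u$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C^\infty_{loc}((0,t_*)\times\R)$. Its limit solves \eqref{BF} and satisfies \eqref{b1} and \eqref{b2}.
\end{proof}

\section{Proof of the second part of Theorem \ref{th}}\label{secttraj}
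We write $\chi=\chi_n$ and $\chi_0=\chi_n(0)$. All we use about $\chi$ is that it solves \eqref{BF} and satisfies \eqref{b1} and \eqref{b2}. Constants are independent of $n$ and of $t\in(0,t_*)$. From \eqref{polygon} and \eqref{data} we have
\begin{equation}\label{flat0}
|G_k-\Id|\leq(1+|k|)\epsilon_n,\qquad|\chi_0'(x)-\be|\leq C(1+|x|)/n.
\end{equation}

\begin{lemma}\label{lemlin}
We have $\chi_t=\be\wedge\chi_{xx}+r$, where
$$\int_k^{k+1}|r(t,x)|\,dx\leq C(1+|k|)\,n^{-5/4}\,t^{-1/2}\qquad\text{for all }k\in\Z.$$
\end{lemma}

\begin{proof}
Let $D(x)=\chi(t,x)-\chi_0(x)$. Since $|\chi_t|=|T_x|$, the first bound in \eqref{b2} gives $\int_I|D|\leq Cn^{-1/2}$ on every unit interval. Put $L=n^{1/4}$, so that $\log2n\leq CL$. For $0\leq x\leq1$, the second bound in \eqref{b2} and \eqref{flat0} give
$$D(x+L)-D(x)=\int_x^{x+L}\big(T(t,y)-\chi_0'(y)\big)\,dy=L\big(T(t,0)-\be\big)+O(L^2/n).$$
Averaging in $x$, we obtain $|T(t,0)-\be|\leq Cn^{-3/4}$. Hence $|T(t,x)-\be|\leq C(1+|x|)n^{-3/4}$. As $r=(T-\be)\wedge T_x$, the first bound in \eqref{b2} finishes the proof.
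\end{proof}

Write $\chi=(X,Z)$ and $r=(r_1,r_2)$ in $\R\times\C$. The lemma reads
$$X_t=r_1,\qquad Z_t=iZ_{xx}+r_2.$$
We test these equations against the Gaussians
$$P_\zeta(x)=\frac{e^{-x^2/4\zeta}}{\sqrt{4\pi\zeta}},\qquad\zeta=\delta^2+i\sigma,\qquad0\leq\sigma\leq1,\qquad\delta=n^{-\nu/16}.$$
They satisfy $\partial_\zeta P_\zeta=P_\zeta''$ and $|P_\zeta(x)|\leq\delta^{-1}e^{-\delta^2x^2/8}$. In particular,
\begin{equation}\label{kernel}
\sum_{k\in\Z}(1+|k|)\sup_{[k,k+1]}|P_\zeta|\leq C\delta^{-3}\leq C\delta\, n^{\nu/4}.
\end{equation}
In the rest of this section, $a\approx b$ means $|a-b|\leq C\delta\,n^{-1}\log2n$.

By \eqref{b2}, $\chi(t,x)=\chi(t,0)+xT(t,0)+O\big(|x|(|x|+\log2n)/n\big)$. The function $P_{\delta^2}$ is an even probability density of width $\delta$, so
\begin{equation}\label{mollify}
\chi(t,0)\approx\int P_{\delta^2}(x)\chi(t,x)\,dx.
\end{equation}
By continuity this also holds at $t=0$, where the left-hand side vanishes. For $0<s<t$ we have
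$$\frac d{ds}\int P_{\delta^2}X(s)\,dx=\int P_{\delta^2}\,r_1(s)\,dx,\qquad\frac d{ds}\int P_{\delta^2+i(t-s)}Z(s)\,dx=\int P_{\delta^2+i(t-s)}\,r_2(s)\,dx.$$
By Lemma \ref{lemlin} and \eqref{kernel}, both right-hand sides are $O(\delta n^{-1}s^{-1/2})$. We integrate in $s$ and use \eqref{mollify} at the times $t$ and $0$. With $Z_0=Z(0,\cdot)$, this gives $X(t,0)\approx0$ and
\begin{equation}\label{duhamel}
Z(t,0)\approx\int(P_{\delta^2+it}-P_{\delta^2})Z_0\,dx=i\int_0^t\sum_{k\in\Z}b_kP_{\delta^2+i\sigma}(k)\,d\sigma,
\end{equation}
where $b_k$ is the jump of $Z_0'$ at $k$.

The number $b_k$ is the complex component of $G_{k-1}(e^{\Omega_{\kappa_k}}-\Id)\be$. By \eqref{flat0}, $b_k=\kappa_k+O((1+|k|)n^{-2})$. Therefore
$$|b_k-\epsilon_ne^{ik\omega}|\leq C(1+|k|)\,n^{-1-\nu}\qquad\text{for all }k\in\Z,$$
the case $|k|>n^\nu$ being clear because then $b_k=0$. By \eqref{kernel} we may replace $b_k$ by $\epsilon_ne^{ik\omega}$ in \eqref{duhamel}. Poisson summation gives $\sum_ke^{ik\omega}P_\zeta(k)=\sum_je^{-\zeta\xi_j^2}$, so
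$$Z(t,0)\approx i\epsilon_n\sum_{j\in\Z}e^{-\delta^2\xi_j^2}\int_0^te^{-i\sigma\xi_j^2}\,d\sigma\approx i\epsilon_n\overline{\fR_\omega(t)}.$$
In the last step we used $\sum_j\min(\delta^2,\xi_j^{-2})\leq C\delta$. Multiplying by $n$ proves part (ii).

\section{An estimate for the parallel frame}\label{sectframe}
In this section and the next, the time $t>0$ is a parameter and the $A_k$ in \eqref{ansatz} are constants. Put $y_k=(x-k)/\sqrt t$. We introduce an approximate primitive of $u$:
$$v(x)=\sum_kA_kg(y_k),\qquad g(y)=\frac{2y}{i(1+y^2)}\,e^{iy^2/4}.$$

\begin{lemma}\label{lemframe}
Let $\sum_k|A_k|\leq M$, and let $F:\R\to SO(3)$ solve $F_x=F\Omega_u$. For $a<b$ and $\phi=\frac12\int_a^b\Im(\bar vu)\,dx$,
$$|F(a)^{-1}F(b)-R_\phi|\leq C_M\sum_k\frac{|A_k|}{1+\dist(k,[a,b])/\sqrt t}.$$
\end{lemma}

\begin{proof}
We have $|g(y)|^2\leq4/(1+y^2)$ and $|g'(y)-e^{iy^2/4}|\leq3/(1+y^2)$. Using the Cauchy--Schwarz inequality for $v$, and $|u|\leq M/\sqrt t$, we get
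$$|u-v_x|+|v|^2|u|\leq C_M\rho,\qquad\rho(x)=\frac1{\sqrt t}\sum_k\frac{|A_k|}{1+y_k^2}.$$
We perform one averaging step. Let $U=\Omega_u$, $V=\Omega_v$ and $\tilde F=Fe^{-V}$. Then
$$\tilde F^{-1}\tilde F_x=e^VUe^{-V}-\int_0^1e^{sV}V_xe^{-sV}\,ds.$$
Replacing $V_x$ by $U$ costs $O(\rho)$. Taylor's formula gives $e^{sV}Ue^{-sV}=U+s[V,U]+O(|v|^2|u|)$. So, by \eqref{alg},
$$\tilde F^{-1}\tilde F_x=\tfrac12[V,U]+O(\rho)=\tfrac12\Im(\bar vu)E+O(\rho).$$
Setting $\phi(x)=\frac12\int_a^x\Im(\bar vu)$, we find $(\tilde FR_{-\phi(x)})_x=O(\rho)$. Since $|\tilde F-F|\leq|v|$, the quantity to be estimated is at most $C_M\big(|v(a)|+|v(b)|+\int_a^b\rho\big)$. Each of these three terms is bounded by a multiple of the sum in the statement.
\end{proof}

\section{Convergence of the initial curves to the polygonal line}\label{sectapprox}

\begin{prop}\label{propapprox}
Let $\chi_0$ be a polygonal line \eqref{polygon} with $c_k=0$ for $|k|>n$. For each small $t>0$ one can choose $A_k=c_ke^{i\gamma_k}$ in \eqref{ansatz}, and a solution $F:\R\to SO(3)$ of $F_x=F\Omega_u$, so that $F(x)\be\to\chi_0'(x)$ as $t\to0$ for every $x\notin\Z$.
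\end{prop}

\begin{proof}
Put $d=t^{1/4}$, and assume $d<1/2$. The error terms below may depend on $\chi_0$, but they are uniform in the phases $\gamma_k$, which are chosen at the end.

\emph{Between the corners.} If $[a,b]$ is at distance at least $d$ from $\{-n,\dots,n\}$, Lemma \ref{lemframe} gives
\begin{equation}\label{outer}
F(a)^{-1}F(b)=R_\phi+O(d),\qquad\phi=\Re\sum_{j,l}\overline{A_j}A_l\int_a^b\frac{x-j}{t+(x-j)^2}\,e^{i\frac{(x-l)^2-(x-j)^2}{4t}}\,dx.
\end{equation}
For $j\neq l$ the phase is affine in $x$, with slope $(j-l)/2t$, and the amplitude is monotone and bounded by $1/d$. So these terms are $O(t/d)$. The terms $j=l$ do not involve the $\gamma_j$. Hence, for $-n\leq k<n$,
\begin{equation}\label{edge}
F(k+d)^{-1}F(k+1-d)=R_{\phi_k}+O(d),
\end{equation}
where $\phi_k$ depends on $t$ but not on the phases.

\emph{Across a corner.} Fix $|k|\leq n$, and let $u_k$ be the $k$-th term of \eqref{ansatz}. Let $\Phi(y)$ solve $\Phi'=\Phi\,\Omega_{c_k\exp(iy^2/4)}$ with $\Phi(0)=\Id$. Then $F_k(x)=R_{\gamma_k}\Phi(y_k)R_{-\gamma_k}$ solves the frame equation for $u_k$.

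On $|x-k|\leq d$, an integration by parts shows that $W(x)=\int_k^x\Omega_{u-u_k}$ is $O(\sqrt t)$. Therefore
$$\big(F(\Id-W)F_k^{-1}\big)_x=F(W\Omega_{u_k}-\Omega_uW)F_k^{-1}=O(1).$$
With $L=d/\sqrt t=t^{-1/4}$, it follows that
$$F(k-d)^{-1}F(k+d)=R_{\gamma_k}\Phi(-L)^{-1}\Phi(L)R_{-\gamma_k}+O(d).$$
Let $J=R_\pi$. Since $e^{iy^2/4}$ is even, $\Phi(-y)=J\Phi(y)J$. Write $\Phi(L)^{-1}\be=e^{-\Omega_{\lambda_k}/2}\be$, with $\lambda_k\in\C$ and $|\lambda_k|\leq2\pi$. The matrix $\Phi(L)^{-1}J\Phi(L)$ is the half-turn about this vector, so it equals $e^{-\Omega_{\lambda_k}/2}Je^{\Omega_{\lambda_k}/2}=Je^{\Omega_{\lambda_k}}$. Thus $\Phi(-L)^{-1}\Phi(L)=e^{\Omega_{\lambda_k}}$, and
\begin{equation}\label{corner}
F(k-d)^{-1}F(k+d)=R_{\gamma_k}e^{\Omega_{\lambda_k}}R_{-\gamma_k}+O(d),
\end{equation}
where $\lambda_k$ does not depend on the phases either.

If $c_k>0$, then $\Phi\be$ is the tangent of a curve with curvature $c_k$ and torsion $y/2$. By \eqref{GRV} and \eqref{angle},
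$$\cos\tfrac{|\lambda_k|}2=\Phi(L)\be\cdot\be\longrightarrow\sin\tfrac{\theta_k}2=\cos\tfrac{|\kappa_k|}2.$$
So $|\lambda_k|\to|\kappa_k|$ as $t\to0$. If $c_k=0$, both numbers vanish.

\emph{Choice of the phases.} Put $\psi_k=\sum_{-n\leq j<k}\phi_j$, and choose $\gamma_k$ so that $e^{i(\gamma_k+\psi_k)}\lambda_k\to\kappa_k$. Normalize $F$ by $F(-n-d)=G_{-n-1}$. Induction on $k$, using \eqref{alg}, \eqref{edge} and \eqref{corner}, gives
$$F(k-d)=G_{k-1}R_{\psi_k}+o(1),\qquad F(k+d)=G_kR_{\psi_k}+o(1),\qquad|k|\leq n.$$
Since the rotations $R_\phi$ fix $\be$, the conclusion follows from \eqref{outer}.
\end{proof}

\section{Proof of the third part of Theorem \ref{th}}\label{sectmf}
Write $\omega=-2\pi a/m$ with integers $a$ and $m\geq1$. Let $\Lambda=a+m\Z$ and $e(z)=e^{2\pi iz}$. Up to an affine function of $t$ and a nonzero constant factor, $\fR_\omega(t)$ equals $f(2\pi t/m^2)$, where
$$f(z)=\sum_{l\in\Lambda\setminus\{0\}}\frac{e(l^2z)}{l^2}.$$
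So it suffices to prove \eqref{spectrum} and \eqref{FP} for $f$. This function is bounded and continuous on $\Im z\geq0$. In the interior it is holomorphic, with
$$f'=2\pi i\,\Theta+O(1),\qquad\Theta(z)=\sum_{l\in\Lambda}e(l^2z).$$

\begin{lemma}\label{lemtheta}
Let $p/q$ be irreducible, $z=p/q+\zeta$ and $y=\Im z>0$. There are constants $C,c>0$, depending only on $m$, such that:

\emph{(a)} if $q^2|\zeta|^2\leq2y$, then $|\Theta(z)|\leq C(q|\zeta|)^{-1/2}$;

\emph{(b)} if $q^2|\zeta|^2\leq cy$ and $q$ is coprime to $2m$, then $|\Theta(z)|\geq c(q|\zeta|)^{-1/2}$.
\end{lemma}

\begin{proof}
Splitting $\Lambda$ into classes modulo $mq$ and applying Poisson summation to each class gives
$$\Theta(z)=\frac1{mq\sqrt{-2i\zeta}}\sum_{j\in\Z}S_j\,e\Big(\frac{-j^2}{4m^2q^2\zeta}\Big),\qquad S_j=\sum_{r\bmod q}e\Big(\frac{p(mr+a)^2}q+\frac{j(mr+a)}{mq}\Big).$$
Expand $|S_j|^2$ and sum first over pairs $(r,r')$ with $r-r'=s$ fixed. The inner sum vanishes unless $q$ divides $2m^2s$, and then it has modulus $q$. Hence $|S_j|^2\leq2m^2q$, and $|S_j|^2=q$ if $q$ is coprime to $2m$. The factor multiplying $S_j$ has modulus $\exp(-\pi j^2y/(2m^2q^2|\zeta|^2))$. This gives (a), and in case (b) the term $j=0$ dominates.
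\end{proof}

The irrationality exponent $\mu(x)\in[2,\infty]$ of an irrational $x$ is the supremum of those $\mu$ for which $|x-p/q|<q^{-\mu}$ has infinitely many solutions. We use two classical facts.
\begin{itemize}
\item For $2\leq\mu\leq\infty$, the sets $\{\mu(x)\geq\mu\}$ and $\{\mu(x)=\mu\}$ are nonempty and have Hausdorff dimension $2/\mu$ (Jarn\'ik \cite{Jar}, G\"uting \cite{Gu}).
\item Almost every $x$ satisfies $\mu(x)=2$ and $\liminf_{q\to\infty}q\dist(qx,\Z)=0$ (see \cite{Kh}).
\end{itemize}

\begin{prop}\label{propspectrum}
For $2\leq\mu\leq\infty$ and $\beta=\frac12+\frac1{2\mu}$, the set $\{h_f=\beta\}$ is nonempty and has dimension $2/\mu=4\beta-2$.
\end{prop}

\begin{proof}
\emph{Upper bound on the dimension.} We claim that for irrational $x$,
\begin{equation}\label{holder}
h_f(x)\geq\frac12+\frac1{2\mu(x)}.
\end{equation}
Suppose first that $\mu(x)<\tau<\infty$, so that $|x-p/q|\geq c\,q^{-\tau}$ for all fractions. Let $z=x'+iy$, with $|x'-x|\leq h$ and $0<y\leq h\leq1$. Dirichlet's theorem gives an irreducible $p/q$ with $q\leq y^{-1/2}$ and $|qx'-p|\leq y^{1/2}$. So Lemma \ref{lemtheta}(a) applies to $\zeta=z-p/q$. Moreover $c\,q^{-\tau}\leq h+|\zeta|$, and $s\mapsto s(h+s)^{-1/\tau}$ is increasing. Hence
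$$q|\zeta|\geq c'|\zeta|(h+|\zeta|)^{-1/\tau}\geq c'y(2h)^{-1/\tau},\qquad\text{and so}\qquad|f'(z)|\leq Cy^{-1/2}h^{1/2\tau}.$$
Integrating along the segments joining $x$, $x+ih$, $x\pm h+ih$ and $x\pm h$ gives $|f(x\pm h)-f(x)|\leq Ch^{1/2+1/2\tau}$. If $\mu(x)=\infty$, we use instead the trivial bound $|f'(z)|\leq Cy^{-1/2}$. This proves \eqref{holder}. Consequently $\{h_f=\beta\}\subset\mathbb Q\cup\{\mu(x)\geq\mu\}$, a set of dimension $2/\mu$.

\emph{Lower bound on the dimension.} Let $\mathcal E$ be the set of irrationals $x>0$ with $\mu(x)=\mu$ that admit a sequence of irreducible fractions $p/q$, $q\to\infty$, for which $y=|x-p/q|$ satisfies
\begin{equation}\label{approx}
q^2y\to0,\qquad\frac{\log(1/y)}{\log q}\to\mu.
\end{equation}
For $\mu>2$ such a sequence always exists, and for $\mu=2$ it exists almost everywhere. So $\mathcal E$ is nonempty and has dimension $2/\mu$.

Assume first that $x\in\mathcal E$ and that the denominators in \eqref{approx} are coprime to $2m$. Lemma \ref{lemtheta}(b) gives, along the sequence,
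$$|f'(x+iy)|\geq c(qy)^{-1/2}=y^{\beta-1+o(1)}.$$
On the other hand, if $\alpha<\min(1,h_f(x))$ is positive, Cauchy's formula gives
$$|f'(x+iy)|=\frac1{2\pi}\Big|\int_\R\frac{f(s)-f(x)}{(s-x-iy)^2}\,ds\Big|\leq Cy^{\alpha-1}.$$
Thus $h_f(x)\leq\beta$, and $h_f(x)=\beta$ by \eqref{holder}.

Now take any $x\in\mathcal E$. For a fraction $p/q$ of its sequence, let $b\leq2m$ be the product of the primes that divide $2m$ but not $q$. Then $q+bp$ is coprime to $2m$. Passing to a subsequence, we may assume that $b$ is constant. The map $g_b(x)=x/(1+bx)$ comes from $SL_2(\Z)$, so it preserves irrationality exponents, and it is locally bi-Lipschitz on $(0,\infty)$. It sends $p/q$ to the irreducible fraction $p/(q+bp)$, whose denominator is comparable to $q$. Hence $g_b(x)$ falls under the previous case, and
$$\mathcal E\subset\bigcup_{b=1}^{2m}\{x>0:\ h_f(g_b(x))=\beta\}.$$
It follows that $\{h_f=\beta\}$ is nonempty and has dimension at least $2/\mu$.
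\end{proof}

\begin{prop}\label{propbesov}
We have $\eta_f(p)=3p/4$ for $0<p\leq4$, and $\eta_f(p)=1+p/2$ for $p\geq4$.
\end{prop}

\begin{proof}
Let $\varphi\geq0$ be a smooth Littlewood--Paley cutoff supported in $[1/2,2]$. For dyadic $N$ put
$$f_N(x)=\sum_{l\in\Lambda\setminus\{0\}}\varphi(l^2/N)\,\frac{e(l^2x)}{l^2}.$$
With norms taken on $\R/\Z$, the condition $f\in B^s_{p,\infty}$ means that $\|f_N\|_p=O(N^{-s})$. The sum has $O(N^{1/2})$ terms, with nonnegative coefficients of size $O(1/N)$. For large $N$, at least $cN^{1/2}$ of these coefficients exceed $c/N$. Therefore
$$\|f_N\|_2\simeq N^{-3/4},\qquad\|f_N\|_\infty\leq CN^{-1/2},\qquad\Re f_N(x)\geq cN^{-1/2}\ \text{ for }|x|\leq\tfrac1{20N}.$$
An integer of size $O(N)$ has $N^{o(1)}$ representations as a sum of two squares. Counting the solutions of $l_1^2+l_2^2=l_3^2+l_4^2$, we get $\|f_N\|_4^4\leq N^{-3+o(1)}$.

For $2\leq p\leq4$, the $L^2$ and $L^4$ bounds give $\|f_N\|_p=N^{-3/4+o(1)}$. The same holds for $p<2$, by H\"older's inequality $\|f_N\|_2\leq\|f_N\|_p^\vartheta\|f_N\|_4^{1-\vartheta}$ with the appropriate $\vartheta\in(0,1)$. For $p\geq4$,
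$$cN^{-1-p/2}\leq\|f_N\|_p^p\leq\|f_N\|_4^4\,\|f_N\|_\infty^{p-4}\leq N^{-1-p/2+o(1)}.$$
This proves the proposition.
\end{proof}

For $\frac12\leq\beta\leq\frac34$, the function $p\mapsto\beta p-\eta_f(p)+1$ is therefore nonincreasing on $(0,4]$ and nondecreasing on $[4,\infty)$. Its minimum is $4\beta-2$, which equals $d_f(\beta)$ by Proposition \ref{propspectrum}. This proves \eqref{spectrum} and \eqref{FP}, and completes the proof of Theorem \ref{th}.

\end{document}
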